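\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\diff{{\rm Diff}^\infty (D^2, \partial D^2)}
\def\aread{{\rm Diff}_\Omega^\infty (D^2, \partial D^2)}
\def\sym{{\mathfrak S}}
\def\trans{{\mathcal T}}

\begin{document}
\title[Injectivity of the Gambaudo--Ghys homomorphism]
{Injectivity of the Gambaudo--Ghys homomorphism for the $2$-disk
via inclusion--exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ishida proved that the construction of Gambaudo and Ghys embeds the space of
quasi-morphisms on the braid group $B_n$ into the space of quasi-morphisms on
the group of area-preserving diffeomorphisms of the $2$-disk.
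Earlier proofs arrange that the configurations whose braids are not understood
have small measure, and then estimate their contribution.
We give a shorter proof, in which these configurations cancel exactly
in an alternating sum over $2^n$ area forms.
\end{abstract}

\maketitle

\section{Introduction}

The {\it defect} of a real function $\phi$ on a group $G$ is
\[ D(\phi)=\sup_{g,h\in G}|\phi(gh)-\phi(g)-\phi(h)|, \]
and $\phi$ is a {\it quasi-morphism} when its defect is finite.
Quasi-morphisms form a vector space $\hat{Q}(G)$, and we write $Q(G)$ for its
quotient by the bounded functions.
Each class in $Q(G)$ contains exactly one {\it homogeneous} quasi-morphism,
that is, one with $\phi(g^p)=p\,\phi(g)$ for all $g\in G$ and $p\in\Z$.
It is obtained from any representative $\psi$ as
$\lim_{p\to\infty}\psi(g^p)/p$, and it is constant on conjugacy classes.
See \cite[Section 2.2]{calegari} for these facts.

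Let $\Omega$ be the Euclidean area form on the closed disk $D^2$, scaled to
have total area $1$.
We write $\diff$ for the group of smooth diffeomorphisms of $D^2$ supported in
the interior, and $\aread$ for the subgroup preserving $\Omega$.
The latter group has many quasi-morphisms.

\begin{theorem}[Entov--Polterovich \cite{ep}, Gambaudo--Ghys \cite{gg}]
The dimension of $Q(\aread)$ is infinite.
\end{theorem}

The examples of Gambaudo and Ghys are averages of the signature of the braid
traced out by $n$ points of the disk.
Brandenbursky \cite{b11} replaced the signature by an arbitrary quasi-morphism
on the pure braid group $P_n$, and so obtained a linear map
\[ \Gamma_n\colon Q(P_n)\to Q(\aread). \]
Its definition is recalled in Section \ref{proof}.
Let $Q(i)\colon Q(B_n)\to Q(P_n)$ be the restriction from the full braid group.
The purpose of this paper is to give a simple proof of the following theorem.

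\begin{theorem}[Ishida \cite{ishida}]\label{inj}
For every $n\geq 1$, the linear map
\[ \Gamma_n\circ Q(i)\colon Q(B_n)\to Q(\aread) \]
has trivial kernel.
\end{theorem}

Ishida realizes a pure braid $\beta$ by a diffeomorphism which is the identity
on $n$ disjoint regions.
The configurations inside these regions contribute a polynomial in their
areas, one coefficient of which detects $\phi(\beta)$.
He chooses areas at which the polynomial does not vanish and lets the regions
fill the disk.
The other configurations then become negligible, provided that $\phi$ is
bounded on their braids uniformly during this degeneration.
Variants of this scheme appear in \cite[Theorem 2.5]{bm}, \cite{kimura}
and \cite{km}.
The argument closest to ours is the recent one of Brandenbursky \cite{b26} for
closed non-orientable surfaces.
He concentrates most of the mass in small disks by passing to other invariant
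densities, using the naturality of the construction under conjugation, and
again detects the braid by a coefficient of a polynomial.

The idea of isolating the configurations with one point in each region is
Ishida's. The change of area form, including a homogenized version of
Lemma \ref{change} below, is in \cite[Section 3]{b26}.
Our contribution is that nothing has to be made small.
For each subset of the $n$ regions we add a unit mass to the regions in that
subset, and we take the alternating sum of the resulting averages.
By the classical inclusion--exclusion (or polarization) identity, all unwanted
configurations cancel.
Hence there is no degenerating family of diffeomorphisms or area forms,
no remainder to estimate, and no choice of areas.
Nor do we need generators of $P_n$, or the lemma that a diffeomorphism produces
essentially only finitely many braids
(\cite[Lemma 2.1]{bm}, \cite[Section 3]{b26}).

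Section \ref{proof} contains the whole proof.
In Section \ref{kernel} we note that the same computation recovers Ishida's
description of the kernel of $\Gamma_n$.

\section{The Gambaudo--Ghys construction and a short proof of the main
theorem}\label{proof}

Let $X_n$ be the space of ordered $n$-tuples of distinct points of $D^2$, and
fix $x^0\in X_n$ with entries in the interior of $D^2$.
Then $P_n$ and $B_n$ are the fundamental groups of $X_n$ and $X_n/\sym_n$ based
at $x^0$, where $\sym_n$ is the symmetric group.
Paths are multiplied from left to right, and a bar denotes reversal.
Diffeomorphisms of $D^2$ act diagonally on $X_n$.
A non-negative $2$-form $\mu$ on $D^2$ is regarded as a measure, and $\mu^n$ is
the product measure on $X_n$.

For $x$ in an open subset of full measure, the segment $c_x(t)=(1-t)x^0+tx$
lies in $X_n$.
Given a smooth isotopy $\{f_t\}_{t\in[0,1]}$ of $D^2$ from the identity to $f$,
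put
\[ \gamma(\{f_t\};x)
=\big[\,c_x*(t\mapsto f_t(x))*\overline{c_{f(x)}}\,\big]\in P_n. \]
This braid is defined and locally constant on an open set of full measure, so
it depends measurably on $x$.
The definition of $\Gamma_n$ rests on two known facts.
\begin{enumerate}
\item[(a)] The group $\diff$ is contractible \cite{smale}.
Hence, for $f$ in this group, all isotopies from the identity to $f$ inside the
group give the same braid, whether or not they preserve area.
We denote it by $\gamma(f;x)$.
\item[(b)] For $\phi\in\hat{Q}(P_n)$ and $g\in\aread$, the function
$\phi(\gamma(g;\cdot))$ is $\Omega^n$-integrable \cite{b11}.
It is then also integrable for any measure with bounded density.
\end{enumerate}
The formula
\[ \hat{\Gamma}_n(\phi)(g)=\int_{X_n}\phi(\gamma(g;x))\,d\Omega^n(x) \]
defines a quasi-morphism on $\aread$, which is bounded if $\phi$ is.
The induced map from $Q(P_n)$ to $Q(\aread)$ is $\Gamma_n$.

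We first show that averaging with another invariant area form gives nothing
new. We use a standard observation from ergodic theory.

\begin{lemma}\label{cob}
Let $T$ be a measure-preserving map of a probability space.
If $F$ is integrable, $u$ is measurable and real valued, and
$|F-(u\circ T-u)|\leq K$ almost everywhere, then $|\int F|\leq K$.
\end{lemma}

\begin{proof}
The function $v=u\circ T-u$ is integrable.
For $u_N=\max(-N,\min(u,N))$, the functions $u_N\circ T-u_N$ have integral
zero, are dominated by $|v|$, and converge to $v$. Hence $\int v=0$.
\end{proof}

\begin{lemma}\label{change}
Let $\mu$ be a positive area form on $D^2$ of total area $m$.
There is a diffeomorphism $h$ of $D^2$ such that, for every $g\in\aread$
preserving $\mu$ and every $\phi\in\hat{Q}(P_n)$, we have
$hgh^{-1}\in\aread$ and
\[ \left|\,\hat{\Gamma}_n(\phi)(hgh^{-1})
-\frac{1}{m^n}\int_{X_n}\phi(\gamma(g;x))\,d\mu^n(x)\right|\leq 2D(\phi). \]
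\end{lemma}

\begin{proof}
We may assume $m=1$.
By Moser's theorem \cite{moser}, in its version for manifolds with boundary
\cite{banyaga}, there is a smooth isotopy $\{h_s\}$ of $D^2$ from the identity
to a diffeomorphism $h$ with $h^*\Omega=\mu$.
(Write $\mu-\Omega=d\alpha$, where $\alpha$ pulls back to zero on
$\partial D^2$; this is possible because the total areas agree.
The vector field $Y_s$ defined by $\iota_{Y_s}(\mu-s\,d\alpha)=\alpha$ is
tangent to $\partial D^2$, and $\{h_s\}$ is its flow.)
Then $k=hgh^{-1}$ belongs to $\aread$.

Let $\{g_t\}$ join the identity to $g$ in $\diff$.
By (a), the isotopy $\{hg_th^{-1}\}$ computes $\gamma(k;\cdot)$.
The four sides of the square $(s,t)\mapsto h_s(g_t(x))$ in $X_n$ therefore give
\[ \gamma(g;x)\,\gamma(\{h_s\};g(x))=\gamma(\{h_s\};x)\,\gamma(k;h(x)) \]
for almost every $x$.
Put $u(x)=\phi(\gamma(\{h_s\};x))$ and
$F(x)=\phi(\gamma(k;h(x)))-\phi(\gamma(g;x))$.
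Applying $\phi$ to both sides, we get $|F-(u\circ g-u)|\leq 2D(\phi)$.
Since $h$ carries $\mu^n$ to $\Omega^n$, the function $F$ is
$\mu^n$-integrable by (b), and its integral is the difference to be estimated.
Since $g$ preserves $\mu^n$, Lemma \ref{cob} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inj}]
Let $\phi$ be a homogeneous quasi-morphism on $B_n$ whose class lies in the
kernel. This means that $|\hat{\Gamma}_n(\phi|_{P_n})|$ is bounded by a
constant $C$.
It is enough to show that $\phi$ is bounded on $P_n$.
Indeed, for $b\in B_n$ all powers of $b^{n!}$ are pure, so homogeneity then
forces $\phi(b)=0$.

Let $\beta\in P_n$ be represented by a smooth loop
$z(t)=(z_1(t),\dots,z_n(t))$ with entries in the interior of $D^2$.
Choose $\varepsilon>0$ so that, for each $t$, the closed $2\varepsilon$-disks
around the points $z_i(t)$ are disjoint and lie in the interior.
Let $\chi$ be a smooth function on $\R^2$ with $\chi(v)=1$ for
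$|v|\leq\varepsilon$ and $\chi(v)=0$ for $|v|\geq 2\varepsilon$.
Let $\{g_t\}$ be the Hamiltonian flow of
\[ H_t(w)=\sum_{i=1}^n\chi(w-z_i(t))\,\Omega\big(\dot{z}_i(t),\,w-z_i(t)\big). \]
Its vector field, defined by $\iota_{V_t}\Omega=dH_t$, equals $\dot{z}_i(t)$ on
the $\varepsilon$-disk around $z_i(t)$. Thus
\[ g_t(x_i^0+v)=z_i(t)+v\qquad(|v|<\varepsilon), \]
and $g=g_1\in\aread$ is the identity on the open $\varepsilon$-disk $U_i$
around each $x_i^0$.

If $\sigma\in\sym_n$ and $x_i=x^0_{\sigma(i)}+v_i$ with $|v_i|<\varepsilon$,
then $\gamma(g;x)$ is freely homotopic to the loop
$(z_{\sigma(i)}(t)+v_i)_{i}$.
Shrinking the $v_i$ to zero and forgetting the order of the points, we obtain
the loop $z$. So $\gamma(g;x)$ is conjugate to $\beta$ in $B_n$, and
\begin{equation}\label{value}
\phi(\gamma(g;x))=\phi(\beta)\quad\text{for almost every }
x\in U_{\sigma(1)}\times\dots\times U_{\sigma(n)}.
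\end{equation}

Take smooth non-negative $2$-forms $\rho_i$ of integral $1$ supported in $U_i$.
For each subset $S$ of $[n]=\{1,\dots,n\}$ put
\[ \mu_S=\Omega+\sum_{i\in S}\rho_i. \]
This is an area form of total area $1+|S|$, and $g$ preserves it because $g$ is
the identity on the $U_i$. We have the identity of measures
\begin{equation}\label{polar}
\sum_{S\subset[n]}(-1)^{n-|S|}\mu_S^n
=\sum_{\sigma\in\sym_n}\rho_{\sigma(1)}\times\dots\times\rho_{\sigma(n)}.
\end{equation}
To see this, expand the left side into products of $n$ factors taken from
$\Omega,\rho_1,\dots,\rho_n$.
A product in which some $\rho_j$ does not occur cancels between $S$ and
$S\cup\{j\}$, where $j\notin S$.
A product in which every $\rho_j$ occurs is one of those on the right side, and
it appears only for $S=[n]$.

Integrating $\phi(\gamma(g;\cdot))$ against (\ref{polar}) and using
(\ref{value}), we find
\begin{equation}\label{key}
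\sum_{S\subset[n]}(-1)^{n-|S|}\int_{X_n}\phi(\gamma(g;x))\,d\mu_S^n(x)
=n!\,\phi(\beta).
\end{equation}
By Lemma \ref{change}, each of these $2^n$ integrals has absolute value at most
$(n+1)^n(C+2D(\phi))$. This bound does not depend on $\beta$, so $\phi$ is
bounded on $P_n$.
\end{proof}

\begin{remark}
The proof yields an inversion formula.
Let $\phi$ be any homogeneous quasi-morphism on $B_n$, let $\Phi$ be the
homogenization of $\hat{\Gamma}_n(\phi|_{P_n})$, and let $h_S$ be the
diffeomorphism which Lemma \ref{change} attaches to $\mu_S$.
Since $\gamma(g^p;x)=\gamma(g;x)^p$ at the fixed configurations $x$ of $g$,
Equality (\ref{key}) holds for $g^p$ and $\beta^p$ with the same forms $\mu_S$.
Applying Lemma \ref{change}, dividing by $p$ and letting $p\to\infty$, we get
\[ \phi(\beta)=\frac{1}{n!}\sum_{S\subset[n]}(-1)^{n-|S|}(1+|S|)^n\,
\Phi(h_Sgh_S^{-1}). \]
The $2^n$ diffeomorphisms on the right depend on $\beta$ but not on $\phi$.
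\end{remark}

\section{The kernel of $\Gamma_n$}\label{kernel}

We now allow $\phi$ to be defined only on $P_n$.
For $\sigma\in\sym_n$ and $x\in X_n$ write
$x^\sigma=(x_{\sigma(1)},\dots,x_{\sigma(n)})$.
The paths in $X_n$ from $x^0$ to $(x^0)^\sigma$ represent the elements of one
coset $P_nb_\sigma$ of $B_n$.
For a homogeneous quasi-morphism $\phi$ on $P_n$, define homogeneous
quasi-morphisms on $P_n$ by
\[ \phi_\sigma(\beta)=\phi(b_\sigma\beta b_\sigma^{-1}),\qquad
\trans\phi=\frac{1}{n!}\sum_{\sigma\in\sym_n}\phi_\sigma. \]
They do not depend on the choice of $b_\sigma$ in its coset, and $\trans\phi$
is the restriction to $P_n$ of the transfer used in \cite[Section 3]{ishida}.

\begin{prop}[Ishida \cite{ishida}]
A homogeneous quasi-morphism $\phi$ on $P_n$ satisfies $\Gamma_n(\phi)=0$
if and only if $\trans\phi=0$.
\end{prop}

\begin{proof}
Suppose that $\Gamma_n(\phi)=0$, and repeat the proof of Theorem \ref{inj}.
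The homotopy preceding (\ref{value}) shows that $\gamma(g;x)=b\beta b^{-1}$
for some $b\in P_nb_\sigma$.
Hence the right side of (\ref{value}) becomes $\phi_\sigma(\beta)$, and that of
(\ref{key}) becomes $n!\,\trans\phi(\beta)$.
Thus $\trans\phi$ is bounded and homogeneous, so it vanishes.

For the converse we follow \cite{ishida}.
Fix $\sigma$. The path $c_{x^\sigma}*\overline{(c_x)^\sigma}$ represents a
braid $q(x)b_\sigma$ with $q(x)\in P_n$.
For $g\in\aread$, the trajectories of $x$ and $x^\sigma$ coincide in
$X_n/\sym_n$, so
\[ \gamma(g;x^\sigma)
=q(x)\cdot b_\sigma\gamma(g;x)b_\sigma^{-1}\cdot q(g(x))^{-1} \]
for almost every $x$.
Apply Lemma \ref{cob} to $u=\phi\circ q$ and
$F(x)=\phi_\sigma(\gamma(g;x))-\phi(\gamma(g;x^\sigma))$.
As $x\mapsto x^\sigma$ preserves $\Omega^n$, we obtain
$|\hat{\Gamma}_n(\phi_\sigma)(g)-\hat{\Gamma}_n(\phi)(g)|\leq 2D(\phi)$.
Averaging over $\sigma$ gives $\Gamma_n(\phi)=\Gamma_n(\trans\phi)$, which is
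zero when $\trans\phi=0$.
\end{proof}

\end{document}
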